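\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{On the monodromies of Legendrian products and twist spuns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitroglou Rizell and Golovko found Legendrian products of two knots which are not twist spuns. We show that, as measured by microlocal monodromy, products are as general as Legendrian tori can be. For every $n\ge 2$, an algebraic subset of $(\C^*)^n$ consists of monodromies of some Legendrian $n$-torus in $\R^{2n+1}$ if and only if the Milnor symbol vanishes on it, and the torus can then be taken to be a product of $n$ standard unknots. For a twist spun, a symbol of length $n-1$ already has to vanish. We also give, for all dimensions of the two factors, infinitely many exact fillable products of two standard spheres which are not twist spuns. The simplest of them is a case that Dimitroglou Rizell and Golovko left open.
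\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
We work in $J^1\R^n=(\R^{2n+1},dz-\sum y_i\,dx_i)$, and Legendrians in this space are closed and embedded. The \emph{Legendrian product} of Lambert-Cole \cite{LC} is
\[
\Lambda_1\boxtimes\Lambda_2=\{(x,x',y,y',z+z');\ (x,y,z)\in\Lambda_1,\ (x',y',z')\in\Lambda_2\}.
\]
It is embedded exactly when the factors have no Reeb chord length in common. It depends on the actual embeddings of the factors, and not only on their isotopy classes. Products of several factors are formed by iteration.

Next, let $\{\Lambda_\theta\}_{\theta\in S^k}$, $k\geq 1$, be a family of connected Legendrians in $J^1\R^{n-k}$. Their fronts together form the front of a Legendrian in $J^1(\R^{n-k}\times S^k)$. Polar coordinates on $\R^{k+1}\setminus\{0\}$ identify $\R^{n-k}\times S^k$ with an open subset of $\R^n$. The resulting Legendrian in $\R^{2n+1}$ is the \emph{twist spun} of the family \cite{EK,DRG}.

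Let $\Lambda\subset\R^{2n+1}$ be a Legendrian $n$-torus, equipped with a spin structure and a basis of $H_1(\Lambda)$. A compactly supported sheaf on $\R^{n+1}$ which is simple along $\Lambda$ has a microlocal monodromy $a=(a_1,\dots,a_n)\in(\C^*)^n$; see Section \ref{sec:sheaves}. We write
\[
\V(\Lambda)\subset(\C^*)^n
\]
for the set of all these monodromies. This Legendrian isotopy invariant is the sheaf counterpart of the augmentation variety, by the comparison results of \cite{GPS,AE}. Our proofs do not use the comparison.

Finally, the Milnor group $K_n^M(\C)$ is generated by multilinear \emph{symbols} $\{a_1,\dots,a_n\}$, $a_i\in\C^*$, subject to the relation that a symbol vanishes if two of its entries add up to $1$. For $n\ge2$ a symbol is not affected by the signs of its entries.

\subsection{Earlier work}
The main theorem of Dimitroglou Rizell and Golovko \cite[Theorem 1.16]{DRG} says that certain product tori in $\R^5$ are not Legendrian isotopic to twist spuns. Their examples depend on an integer $r\ge1$, have a stabilised factor, and are detected by linearised contact homology in negative degrees. They expected the same conclusion for $r=0$, where both factors are standard unknots.

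They also deduced from a theorem of Leverson \cite{Lev} that the augmentation variety of a twist spun torus lies in a line $\{\mu=-1\}$. This shows that the Legendrian lifts of the Clifford and Chekanov tori, whose augmentation varieties are
\begin{equation}\label{eq:curves}
\{1+\lambda(1+\mu)=0\}\quad\text{and}\quad\{1+\lambda(1+\mu)^2=0\},
\end{equation}
are not twist spuns. No corresponding structural result was available for products, and it was remarked in \cite{DRG2} that very little is known about which augmentation varieties occur for tori at all. Since then, Blakey, Chanda, Sun and Woodward \cite{BCSW} have computed the augmentation varieties of lifts of monotone tori, and Hughes and Roy \cite{HR} have studied sheaves and fillings for twist spuns. We know of no earlier general realisation theorem, for products or for arbitrary tori.

\subsection{Results}
Our main result determines which monodromies products can have.

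\begin{thm}\label{thm:main}
Let $n\ge2$ and let $V\subset(\C^*)^n$ be a Zariski closed subset. The following are equivalent.
\begin{enumerate}
\item There is a Legendrian $n$-torus $\Lambda\subset\R^{2n+1}$ with $V\subset\V(\Lambda)$.
\item There are Legendrian knots $\Lambda_1,\dots,\Lambda_n\subset\R^3$, each Legendrian isotopic to the standard unknot, with $V\subset\V(\Lambda_1\boxtimes\dots\boxtimes\Lambda_n)$ in the basis given by the factors.
\item $\{a_1,\dots,a_n\}=0$ in $K_n^M(\C)$ for every $a\in V$.
\end{enumerate}
\end{thm}

Twist spuns are far more constrained.

\begin{thm}\label{thm:spun}
If a Legendrian $n$-torus $\Lambda$ is Legendrian isotopic to a twist spun, then there is a basis of $H_1(\Lambda)$ in which every $a\in\V(\Lambda)$ satisfies $a_1=\pm1$ if $n=2$, and $\{a_1,\dots,a_{n-1}\}=0$ if $n\ge3$.
\end{thm}

\begin{cor}\label{cor:pants}
For every $n\ge2$ there is a product $\Lambda$ of $n$ standard unknots such that $\V(\Lambda)$ contains the pair of pants $\{a_1+\dots+a_n=1\}$. It is not Legendrian isotopic to a twist spun, and there is no exact Lagrangian concordance from it to a twist spun.
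\end{cor}

Both curves in \eqref{eq:curves} satisfy (3), since $\{-\mu,1+\mu\}=0$. So both consist of monodromies of products of two standard unknots.

A second, independent argument produces fillable examples in every pair of dimensions.

\begin{thm}\label{thm:fill}
Let $n_1,n_2\ge1$. There are infinitely many Legendrian isotopy classes of exact fillable products $\Lambda_1\boxtimes\Lambda_2$, with $\Lambda_i\subset\R^{2n_i+1}$ Legendrian isotopic to the standard sphere, none of which contains an $S^k$-twist spun for any $k\ge1$. The example with $r=0$ from \cite[Section 5]{DRG} is one of these products.
\end{thm}

\begin{rem}
We do not settle \cite[Question 1.4]{DRG}, which asks for a Legendrian torus that is not a product. Theorem \ref{thm:main} gives an inclusion $V\subset\V(\Lambda)$, not an equality. It does show that the argument which works for twist spuns cannot work for products: no monodromy of a Legendrian torus is forbidden for a product.
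\end{rem}

Several of the ideas we use have precedents. Condition (3) with $n=2$ is familiar from the $A$-polynomial \cite{CCGLS}. Our proof that it is necessary is in the spirit of Beilinson's $K$-theoretic characteristic cycle \cite{Be}, and for knots it recovers Leverson's theorem up to sign. The complexes in Section \ref{sec:algebra} are a form of the binary complexes of Nenashev and Grayson \cite{Ne,Gr}. The algebra used there comes from the Auslander order of the nodal cubic \cite{BD,LP}. The passage from complexes to sheaves is an explicit variant of Guillermou's doubling \cite{Gu}.

\section{Background}

\subsection{Sheaves}\label{sec:sheaves}
A sheaf means a bounded complex of sheaves with perfect stalks. Morphisms and functors are derived, and coefficients are in $\C$ unless stated otherwise. We embed $J^1\R^n$ in the cosphere bundle of $\R^{n+1}$ so that the constant sheaf on $\{z\ge f(x)\}$ has microsupport $j^1f$, the zero section being ignored. Let $\Sh(\Lambda)$ be the category of compactly supported sheaves with microsupport in $\Lambda$.

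Such a sheaf $F$ has a microlocalisation $m(F)$, a section of the Kashiwara--Schapira stack $\msh_\Lambda$. We use the following facts from \cite[Part 10]{Gu}. The stack is locally constant, and its stalk is the category of perfect complexes. A section is \emph{simple} if it has total rank one. A simple section can only exist if the Maslov class vanishes. If it does vanish and $\Lambda$ is spin, there is a simple section $\mathcal G$ defined over $\Z$. It is unique up to shifts and local systems with monodromy $\pm1$, and we regard the latter choice as the choice of spin structure. Then $E\mapsto\mathcal G\otimes E$ identifies locally constant complexes on $\Lambda$ with sections of $\msh_\Lambda$.

If $\Lambda$ is connected and $F$ is simple, then $m(F)=\mathcal G\otimes E[d]$ for a rank one local system $E$. The \emph{monodromy} of $F$ is that of $E$. This defines $\V(\Lambda)$ whenever $\Lambda$ is homotopy equivalent to $\T^n$. By \cite{GKS}, a Legendrian isotopy, possibly with parameters, induces equivalences of the categories $\Sh(\Lambda)$ which are compatible with $m$ and defined over $\Z$.

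The \emph{convolution} $F*G$ is the proper direct image of the exterior tensor product under addition of the $z$-coordinates. If $F\in\Sh(\Lambda_1)$ and $G\in\Sh(\Lambda_2)$ are simple and $\Lambda_1\boxtimes\Lambda_2$ is embedded, then $F*G$ is a simple object of $\Sh(\Lambda_1\boxtimes\Lambda_2)$; see \cite[Sections 5.4 and 7.5]{KS}.

\subsection{Lagrangian cobordisms}
An embedded exact Lagrangian cobordism $L$ in the symplectisation lifts to a Legendrian $\widetilde L\subset J^1(\R^n\times\R_{>0})$ with conical ends. The following theorem is due to Li. The case of fillings goes back to Jin and Treumann \cite{JT}.

\begin{thm}[{\cite{Li1}, \cite[Theorems 1.1--1.3]{Li2}}]\label{thm:Li}
Let $L$ be an embedded exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$ which is spin and has vanishing Maslov class. Consider pairs $(F,\mathcal F)$, where $F\in\Sh(\Lambda_-)$ and $\mathcal F$ is an extension of $m(F)$ to $\widetilde L$. Each such pair comes from a unique sheaf $\widetilde F$ with microsupport in $\widetilde L$ which vanishes for $z\ll0$, restricts to $F$ at the negative end, and has $m(\widetilde F)=\mathcal F$. Restricting $\widetilde F$ to the positive end gives a fully faithful exact functor from pairs to $\Sh(\Lambda_+)$.
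\end{thm}

In particular, $\V(\Lambda_-)\subset\V(\Lambda_+)$ when $L$ is a concordance.

We also need product cobordisms \cite[Theorem 1.14(i)]{DRG}. For a Legendrian $Y$, the product $L\boxtimes Y$ is an exact Lagrangian cobordism from $\Lambda_-\boxtimes Y$ to $\Lambda_+\boxtimes Y$. It is embedded if no Reeb chord in a slice of $L$ has the length of a chord of $Y$.

\subsection{Algebraic $K$-theory}\label{sec:K}
We use non-connective $K$-theory of small stable categories. It commutes with filtered colimits, sends Verdier quotients to fibre sequences, and is multiplicative \cite{BGT1,BGT2}. For $\Bbbk$-linear categories and functors it takes values in $K(\Bbbk)$-modules. We need three further results.
\begin{enumerate}
\item[(K1)] Let $\mathcal D$ be a strictly full triangulated subcategory of $\mathcal D'$ such that every object of $\mathcal D'$ is a summand of an object of $\mathcal D$. Then every object with class zero in $K_0(\mathcal D')$ belongs to $\mathcal D$ \cite[Theorem 2.1]{Th}.
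\item[(K2)] For a field $\Bbbk$, the Adams weights of $K_j(\Bbbk)_\Q$ are at most $j$, and the part of weight $j$ is $K_j^M(\Bbbk)_\Q$ \cite{So}. Projection onto it is thus a natural ring homomorphism $K_*(\Bbbk)_\Q\to K^M_*(\Bbbk)_\Q$.
\item[(K3)] For $j\ge2$, the group $K_j^M(\C)$ is torsion free and $K_j^M(\Q)$ is torsion \cite{BT,Mi}.
\end{enumerate}

\section{Structural results for monodromies}

In this section we prove the implication (1)$\Rightarrow$(3) of Theorem \ref{thm:main}, and Theorem \ref{thm:spun}.

\begin{prop}\label{prop:symbol}
Let $\Lambda\subset\R^{2n+1}$ be homotopy equivalent to $\T^n$ and let $a\in\V(\Lambda)$. If $n=1$ then $a=\pm1$. If $n\ge2$ then $\{a_1,\dots,a_n\}=0$.
\end{prop}

After an isotopy we may assume that $\Lambda$ is generic and real analytic, so that its projection to $\R^n$ has finite fibres. Let $\pi\colon\Lambda\to\R^{n+1}\subset S^{n+1}$ be the front projection, and let $\Bbbk$ be $\Z$ or $\C$. For an open set $O\subset S^{n+1}$, let $\mathcal S(O)$ be the category of sheaves of $\Bbbk$-modules on $O$ with microsupport in $\Lambda$. Let $\mathcal L(O)\subset\mathcal S(O)$ consist of the locally constant ones.

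\begin{lem}\label{lem:stalk}
For every $p\in S^{n+1}$, the sequence of stalks
\[
\mathcal L_p\longrightarrow\mathcal S_p\longrightarrow\prod_{q\in\pi^{-1}(p)}(\msh_\Lambda)_q
\]
induces a fibre sequence in $K$-theory.
\end{lem}

\begin{proof}
This is standard, and we recall the argument. We may assume that $p$ is on the front. Work in a small box around $p$ whose top and bottom miss the front, and let $\mathrm{pr}$ be the projection forgetting $z$. Up to a shift, $\mathrm{pr}_!F$ is the restriction of $F$ to the bottom of the box, and it is therefore constant. The map $F\to\mathrm{pr}^!\mathrm{pr}_!F$ gives a semi-orthogonal decomposition of $\mathcal S_p$ into $\mathcal L_p$ and the subcategory $\mathcal S^0_p$ of germs with $\mathrm{pr}_!F=0$.

For $F\in\mathcal S_p^0$ we have $\mathcal{H}om(F,\Bbbk)_p=0$. Sato's triangle then shows that $\Hom(F,G)=\bigoplus_q\mu hom(F,G)_q$ for germs $G$. So $\mathcal S^0_p$ maps fully faithfully to the product. This functor is essentially surjective, because every $q$ carries a simple germ whose microsupport is only the branch of $\Lambda$ through $q$ \cite[Lemma 10.2.5]{Gu}. The lemma follows by additivity.
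\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symbol}]
Apply $K$-theory to the presheaves $\mathcal L$, $\mathcal S$ and $\pi_*\msh_\Lambda$, and sheafify. Trivialise $\msh_\Lambda$ by a simple section defined over $\Z$. By Lemma \ref{lem:stalk} we obtain a fibre sequence of sheaves of $K(\Bbbk)$-modules on $S^{n+1}$,
\begin{equation}\label{eq:fib}
\underline{K(\Bbbk)}\longrightarrow\mathcal K\longrightarrow\pi_*\underline{K(\Bbbk)}_\Lambda .
\end{equation}
Write $K(\Bbbk)^*$ for the cohomology theory represented by $K(\Bbbk)$. The connecting map of \eqref{eq:fib}, followed by integration over $S^{n+1}$, is a $K_*(\Bbbk)$-linear map
\[
\partial\colon K(\Bbbk)^j(\Lambda)\longrightarrow K(\Bbbk)^{j+1}(S^{n+1})\longrightarrow K_{n-j}(\Bbbk).
\]
It commutes with the base change $\Z\to\C$.

Let $F\in\Sh(\Lambda)$ be simple with monodromy $a$, and let $E$ be the corresponding local system. Extended by zero, $F$ defines a global section of $\mathcal K$ which maps to $\pm[E]\in K(\C)^0(\Lambda)$. Hence $\partial[E]=0$.

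The basis of $H_1(\Lambda)$ gives maps $\Lambda\to S^1$, and hence classes $e_1,\dots,e_n\in K(\Z)^1(\Lambda)$. As $E$ is a tensor product of pull-backs from circles, we have $[E]=\prod_i(1\pm a_i\cdot e_i)$ with $a_i\in K_1(\C)$. Writing $e_I=\prod_{i\in I}e_i$, we obtain
\begin{equation}\label{eq:sum}
\sum_{I\subset\{1,\dots,n\}}\pm\,\partial(e_I)\cdot\prod_{i\in I}a_i=0\quad\text{in }K_n(\C),
\end{equation}
where $\partial(e_I)$ comes from $K_{n-|I|}(\Z)$.

We claim that $\partial(e_1\cdots e_n)=\pm1$. The class $e_1\cdots e_n$ is pulled back by a map $\Lambda\to S^n$ of degree $\pm1$. It can therefore be supported at any point of $\Lambda$. Choose a point near which the front is a single graph $\{z=f\}$. There an object of $\mathcal S$ is a map between its stalks on the two sides, and its microstalk is the cone of this map. So \eqref{eq:fib} is locally the Mayer--Vietoris sequence of the half-spaces $\{z\ge f\}$ and $\{z\le f\}$. Its connecting map is an isomorphism on cohomology supported at the point, which proves the claim.

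For $n=1$, equation \eqref{eq:sum} says that $a$ comes from $K_1(\Z)=\{\pm1\}$. For $n\ge2$, apply the homomorphism in (K2). It kills the image of $K_j(\Z)$ for $j\ge1$, by (K3) and the finiteness of $K_1(\Z)$. So $\{a_1,\dots,a_n\}$ is torsion, and it vanishes by (K3).
\end{proof}

\begin{lem}\label{lem:slice}
Let $\Lambda$ be the twist spun of $\{\Lambda_\theta\}_{\theta\in S^k}$ and let $F\in\Sh(\Lambda)$. Then $F$ has compact support in $\R^{n-k}\times S^k\times\R$. Its restriction $F_\theta$ to a slice belongs to $\Sh(\Lambda_\theta)$, and $m(F_\theta)$ is the restriction of $m(F)$.
\end{lem}

\begin{proof}
The complement of $\R^{n-k}\times S^k\times\R$ in $\R^{n+1}$ is connected, unbounded and disjoint from the front. Hence $F$ vanishes near it. The slices are non-characteristic for $F$, and each cuts $\Lambda$ transversely in $\Lambda_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spun}]
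A torus does not fibre over $S^k$ for $k\ge2$. Otherwise $\R^n$ would fibre over $S^k$, with fibre a manifold homotopy equivalent to $\Omega S^k$. So $k=1$. The fibre $\Lambda_0$ is homotopy equivalent to a connected infinite cyclic cover of $\T^n$, hence to $\T^{n-1}$, and $H_1(\Lambda_0)$ is a direct summand of $H_1(\Lambda)$. Extend a basis of the former to a basis of the latter. By Lemma \ref{lem:slice}, $(a_1,\dots,a_{n-1})\in\V(\Lambda_0)$ up to signs for every $a\in\V(\Lambda)$. Now apply Proposition \ref{prop:symbol} to $\Lambda_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The implication (2)$\Rightarrow$(1) is trivial, so it remains to prove (3)$\Rightarrow$(2). We first turn the vanishing of the symbol into a contractible complex built from tensor products. We then realise this complex as a sheaf on a product of unlinks, and finally join the components of each unlink.

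\subsection{A contractible complex}\label{sec:algebra}
Let $R$ be the $\C$-linear category with objects $P_0,P_1,P_2$ and the following morphisms. Endomorphisms are scalars. There are no non-zero morphisms $P_i\to P_j$ for $i>j$. For $i<j$ the space $\Hom(P_i,P_j)$ has a basis $u^-,u^+$, and composition is given by
\[
u^\pm u^\pm=u^\pm,\qquad u^\pm u^\mp=0 .
\]
Put $u=u^-+u^+$. For $b\in\C^*$ consider the complexes
\[
S_1=(P_0\xrightarrow{u}P_1),\qquad S_2=(P_1\xrightarrow{u}P_2),\qquad E_b=(P_0\xrightarrow{u^-+bu^+}P_2),
\]
in degrees $0$ and $1$.

Let $\mathcal C_n$ be the category of bounded complexes of finite sums of objects of $R^{\otimes n}$, up to homotopy. It is the perfect derived category of a finite-dimensional algebra, and so it is idempotent complete. For $J\in\{1,2\}^n$ and $a\in(\C^*)^n$ put
\[
S_J=S_{J(1)}\otimes\dots\otimes S_{J(n)},\qquad
Z_a=(E_{a_1}\oplus E_1[1])\otimes\dots\otimes(E_{a_n}\oplus E_1[1]).
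\]
Let $\mathcal D_n\subset\mathcal C_n$ be the triangulated subcategory generated by the $S_J$, and let $\mathcal D_n'$ be its closure under direct summands.

\begin{lem}\label{lem:K0}
If $\{a_1,\dots,a_n\}=0$, then $Z_a\in\mathcal D_n$.
\end{lem}

\begin{proof}
Let $\mathcal Q$ be the idempotent completion of $\mathcal C_1/\mathcal D_1'$. In $\mathcal Q$ the maps $u$ are invertible, and we use them to identify $P_0,P_1,P_2$ with a single object $P$. The relations $uu^+=u^+=u^+u$ show that the three maps $u^+$ become the same endomorphism $e$ of $P$. The relation $u^+u^+=u^+$ shows that $e^2=e$. The differential of $E_b$ becomes $(1-e)+be$, which is invertible. Hence $E_b\in\mathcal D'_1$.

Let $P^+$ be the image of $e$. Let $\kappa\in K_{-1}(\mathcal D_1')$ be the image of $[P^+]$ under the boundary map of the localisation sequence. The automorphism $(1-e)+be$ has class $b\cdot[P^+]\in K_1(\mathcal Q)$. This automorphism is $u^{-1}\circ(u^-+bu^+)$, so its boundary is, up to sign, the difference of the classes of the two cones. The boundary map is $K_*(\C)$-linear, and therefore
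\[
[E_b]-[E_1]=\pm\, b\cdot\kappa\quad\text{in }K_0(\mathcal D'_1).
\]
The tensor product $(\mathcal D_1')^{\times n}\to\mathcal D_n'$ is $\C$-multilinear and exact in each variable. By multiplicativity,
\[
[Z_a]=\pm\{a_1,\dots,a_n\}\cdot(\kappa\times\dots\times\kappa)=0\quad\text{in }K_0(\mathcal D_n').
\]
The lemma follows from (K1).
\end{proof}

\begin{prop}\label{prop:complex}
Suppose that $V$ satisfies (3). Then there is a finite sequence $(J_1,d_1),\dots,(J_N,d_N)$ in $\{1,2\}^n\times\Z$, $N\geq 1$, with the following property. For every $a\in V$ there are a subset $A\subset\{1,\dots,N\}$ and a contractible complex $M$ which, as a graded object, is
\[
M=\bigoplus_{l\in A}S_{J_l}[d_l]\ \oplus\ Z_a .
\]
The differential of $M$ consists of the differentials of these summands, together with maps from each summand to later ones, $Z_a$ being last.
\end{prop}

\begin{proof}
Every object of $\mathcal D_n$ is homotopy equivalent to an iterated mapping cone of shifts of the $S_J$. By Lemma \ref{lem:K0} there is a homotopy equivalence from such a complex to $Z_a$, and its cone has the required form. This gives a sequence $\sigma$ for each $a\in V$ separately.

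Fix $\sigma$. The existence of a differential of the required form and of a contraction amounts to the solvability of finitely many polynomial equations, with $a$ as a parameter. So the set $V_\sigma$ of those $a$ for which $\sigma$ works is constructible. There are countably many $\sigma$, and the sets $V_\sigma$ cover $V$. An irreducible complex variety is not a countable union of proper subvarieties, so by Noetherian induction finitely many $V_\sigma$ cover $V$. Concatenate the corresponding sequences.
\end{proof}

\subsection{From complexes to sheaves}\label{sec:real}
For continuous functions $\alpha\le\beta$ on $\R^n$, let $\C[\alpha,\beta)$ be the constant sheaf on $\{\alpha(x)\le z<\beta(x)\}$. If $\alpha\le\alpha'$ and $\beta\le\beta'$, there is a canonical map $\C[\alpha,\beta)\to\C[\alpha',\beta')$, which is the identity on all stalks in the overlap.

Let $M$ be a complex over $R^{\otimes n}$. Write it as a sum of \emph{generators} $s$, each a copy of some $P_{j_1(s)}\otimes\dots\otimes P_{j_n(s)}$ in some degree. Suppose we are given continuous functions $\alpha_s\le\beta_s$ such that, whenever the differential has a non-zero component from $s$ to $s'$,
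\begin{enumerate}
\item[(W1)] $\alpha_s\le\alpha_{s'}$ and $\beta_s\le\beta_{s'}$;
\item[(W2)] $\beta_s<\alpha_{s'}$ on the hyperplane $\{x_i=0\}$, for every $i$ with $j_i(s)<j_i(s')$.
\end{enumerate}
We define a complex of sheaves
\[
\langle M;\alpha,\beta\rangle=\bigoplus_s\C[\alpha_s,\beta_s),
\]
with each summand in the degree of $s$. A component $v_1\otimes\dots\otimes v_n$ of the differential, with $v_i\in\{\mathrm{id},u^-,u^+\}$, is sent to the canonical map multiplied by the indicator function of
\[
\{x;\ \pm x_i>0\text{ for all }i\text{ with }v_i=u^\pm\}.
\]
By (W2) this function is locally constant near the support of the canonical map, so the result is a map of sheaves. For fixed $x$, the rule sending $u^\pm$ to the indicator of $\pm x_i>0$ respects composition. Together with (W1), this shows on stalks that the differential squares to zero.

\subsection{A product of unlinks}
Put $\phi(x)=\max(1-x^2,0)^{3/2}$. An \emph{eye} is a pair of functions
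\[
g_\pm(x)=p(x)\pm w\,\phi(x/r),\qquad w>0,\quad 0<r\le1,
\]
where $p$ is continuous, polynomial on $[-r,r]$, and locally constant outside this interval. We call $2w$ its \emph{height}. The two graphs over $[-r,r]$ form the front of a standard Legendrian unknot. This unknot carries the simple sheaf
\[
\C[g_-,g_+)\simeq\big(\C[g_-,\infty)\to\C[g_+,\infty)\big),
\]
and up to shift this is its only simple sheaf.

Put $f_j=(j-1)\phi$ for $j=0,1,2$. Take the sequence from Proposition \ref{prop:complex}, and let $\delta=1/(10N)$. Define
\[
h^i_l=10\,l\quad(i<n),\qquad h^n_l=-10(n-1)\,l-(N+1-l)\delta .
\]
The sums $\eta_l=\sum_ih^i_l$ increase in steps of $\delta$ from $\eta_1=-1/10$ to $\eta_N=-\delta$.

For each $i$ we take a link $X^i\subset\R^3$ with $N+2$ components $X^i_l$. Each component is an eye, and has a two-term complex $C^i_l$ attached to it.
\begin{itemize}
\item $X^i_0$ has $g_\pm=\pm\phi$, and $C^i_0=E_{a_i}$.
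\item $X^i_{0'}$ has $g_\pm=\pm r\phi(x/r)$ with $r<1$ close to $1$, and $C^i_{0'}=E_1[1]$. Its front lies inside that of $X^i_0$. We call $(f_0,f_2)$ the \emph{model} of both these eyes.
\item For $1\le l\le N$ put $j=J_l(i)$. Then $X^i_l$ is an eye of height $1$ which approximates the model $(f_{j-1}+h^i_l,\,f_j+h^i_l)$. We set $C^1_l=S_j[d_l]$, and $C^i_l=S_j$ for $i>1$. These eyes are called \emph{small}.
\end{itemize}
The fronts of the components are pairwise disjoint. Being semi-algebraic, $X^i$ has finitely many Reeb chord lengths. We now rescale the functions defining $X^i$ by a generic constant $c_i$ close to $1$. Then no non-trivial signed sum of chord lengths, with at most one taken from each $X^i$, vanishes. So
\[
X=X^1\boxtimes\dots\boxtimes X^n
\]
is embedded. All choices are made so that every function $g_\pm$ is uniformly within $\delta/(10n)$ of its model. The links $X^i$ do not depend on $a$.

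Let $B^i_l$ be the sheaf of the eye $X^i_l$, shifted in the same way as $C^i_l$, and let $B^i=\bigoplus_lB^i_l$. The components $X_\bl$ of $X$ are indexed by tuples $\bl=(l_1,\dots,l_n)$. Put
\[
C_\bl=C^1_{l_1}\otimes\dots\otimes C^n_{l_n},\qquad B_\bl=B^1_{l_1}*\dots*B^n_{l_n}.
\]
Let $\mathcal E^i$ be the rank one local system on $X^i$ which has monodromy $a_i$ along $X^i_0$ and is trivial on the other components. The orientation of $X^i_0$ is fixed in the proof below. Let $\mathcal E$ be the exterior tensor product of the $\mathcal E^i$.

\begin{prop}\label{prop:link}
For every $a\in V$ there is a sheaf $F\in\Sh(X)$ with
\[
m(F)\cong m(B^1*\dots*B^n)\otimes\mathcal E .
\]
\end{prop}

\begin{proof}
Take $A$ and $M$ from Proposition \ref{prop:complex}. Call $\bl$ \emph{active} if $\bl\in\{0,0'\}^n$, or if $\bl=(l,\dots,l)$ with $l\in A$. As a graded object, $M$ is the sum of the $C_\bl$ over the active tuples. We construct one sheaf on the union of the active components, and one on each remaining component. Their direct sum will be $F$.

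\emph{Step 1: the functions.} Let $\bl$ be active. A generator $s$ of $C_\bl$ selects one of the two terms of each $C^i_{l_i}$, and hence one function $g^i_s\in\{g_-,g_+\}$ of each eye $X^i_{l_i}$. For $\epsilon\in[1/4,1/2]$ put
\[
\alpha_s=\sum_i g^i_s(x_i),\qquad f_s=\sum_if_{j_i(s)}(x_i),\qquad\beta_s=f_s+\epsilon .
\]
If $\bl=(l,\dots,l)$ with $l\in A$, then $\alpha_s$ is within $\delta/10$ of $f_s+\eta_l$. If $s$ belongs to $Z_a$, it is within $\delta/10$ of $f_s$. In particular $\alpha_s\le\beta_s$.

Suppose that the differential of $M$ has a non-zero component from $s$ to $s'$. Then $f_s\le f_{s'}$. If $s$ and $s'$ lie in the same $C_\bl$, then $\alpha_s\le\alpha_{s'}$ because $g_-\le g_+$. Otherwise $s'$ lies in a later summand, and the inequality holds because $\eta_1,\dots,\eta_N,0$ increase in steps of $\delta$. This proves (W1). If $j_i(s)<j_i(s')$, then $f_{s'}\ge f_s+1$ on $\{x_i=0\}$, which gives (W2). So $F_\epsilon=\langle M;\alpha,\beta\rangle$ is defined. It has a filtration with graded pieces
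\[
G_\bl=\langle C_\bl;\alpha,\beta\rangle,\qquad\bl\text{ active}.
\]

\emph{Step 2: the graded pieces.} Let $\Gamma_\epsilon$ be the union of the $1$-jets of the $C^1$-functions $f_s+\epsilon$. It meets $X$ only when $\epsilon$ is a critical value of some $z-f_s$ on $X$. These functions are semi-algebraic, so this excludes finitely many $\epsilon$, which we discard. We claim that $G_\bl$ has compact support and microsupport in $X_\bl\cup\Gamma_\epsilon$, and that
\begin{equation}\label{eq:piece}
m(G_\bl)\cong m(B_\bl)\otimes\mathcal E\quad\text{along }X_\bl .
\end{equation}
Where $|x_i|\ge1$, the two terms of $C^i_{l_i}$ have the same functions and the map between them is invertible. So $G_\bl$ is acyclic there, and its support is compact.

Suppose first that all $a_i$ are replaced by $1$. Then the differential consists of canonical maps, with no indicator functions. So $G_\bl$ is the kernel of a surjection of complexes
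\[
\bigoplus_s\C[\alpha_s,\infty)\longrightarrow\bigoplus_s\C[\beta_s,\infty).
\]
The source is quasi-isomorphic to $B_\bl$, and the target has microsupport in $\Gamma_\epsilon$. This proves the claim in that case.

For general $a$, choose $\nu>0$ so small that the $i$th part of the differential vanishes where $|x_i|<\nu$. This is possible by (W2). Cover $\R^n$ by the sets $\{\sigma_ix_i>-\nu\text{ for all }i\}$, where $\sigma\in\{\pm1\}^n$. On such a set, for each $i$ with $\sigma_i=1$ and $l_i=0$, multiply by $a_i$ the generators which select the upper arc of $X^i_0$. This identifies the complex for $a=(1,\dots,1)$ with $G_\bl$. Near $\{x_i=0\}$, the transition map is multiplication by $a_i$ on the sheets from the upper arc of $X_0^i$, and the identity on those from the lower arc. Thus the microsupport is unchanged, and the microlocalisation is twisted by a local system with monodromy $a_i^{\pm1}$ along $X^i_0$. Orient $X_0^i$ so that the exponent is $+1$. This proves \eqref{eq:piece}.

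\emph{Step 3: the upper boundary cancels.} For $\epsilon<\epsilon'$ in $[1/4,1/2]$ there is an exact sequence of complexes
\[
0\longrightarrow F_\epsilon\longrightarrow F_{\epsilon'}\longrightarrow\langle M;f+\epsilon,f+\epsilon'\rangle\longrightarrow0 .
\]
The functions in the last term depend only on the object of $R^{\otimes n}$ underlying $s$, and they satisfy (W1) and (W2) for every non-zero morphism of $R^{\otimes n}$. The last term is therefore the image of $M$ under an additive functor, and so it is contractible.

It follows that $F_\epsilon$ is independent of $\epsilon$ up to quasi-isomorphism. A given point lies on $\Gamma_\epsilon$ for only finitely many $\epsilon$. By Step 2, the microsupport of $F_\epsilon$ thus lies in the union of the active components. Along an active $X_\bl$ only the piece $G_\bl$ has microsupport, so $m(F_\epsilon)$ is given there by \eqref{eq:piece}.

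\emph{Step 4: the other components.} Let $\bl$ be a tuple which is not active. At least one of its eyes is small. The heights of its eyes are pairwise distinct, since $X$ is embedded. Let $i_0$ be the index of the eye of least height. This eye is small, and we denote its functions by $g^{i_0}_\pm$.

In the tensor product $C_\bl$, replace the factor $C^{i_0}_{l_{i_0}}$ by the single object $P_0$ with the same shift. For the generators of the resulting complex put
\[
\alpha_s=g^{i_0}_-(x_{i_0})+\sum_{i\ne i_0}g^i_s(x_i),\qquad
\beta_s=g^{i_0}_+(x_{i_0})+\sum_{i\ne i_0}g^i_s(x_i).
\]
Condition (W1) is clear. Condition (W2) holds because each of the other eyes is taller at $x_i=0$ than the eye with index $i_0$ is anywhere. For $a=(1,\dots,1)$ the resulting sheaf is $B_\bl$. The rescaling argument of Step 2 applies without change. For general $a$ we therefore get an object of $\Sh(X_\bl)$ with microlocalisation $m(B_\bl)\otimes\mathcal E$.
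\end{proof}

\subsection{Joining the components}
We now replace the links $X^i$ by unknots, one at a time. We describe the step for $X^1$. Write $X=X^1\boxtimes Y$. Here $Y$ is a union of tori with finitely many chord lengths, and it carries the simple sheaf $G=B^2*\dots*B^n$. Let $\mathcal E'$ be the exterior tensor product of $\mathcal E^2,\dots,\mathcal E^n$.

Join the eyes $X^1_{0'},X^1_0,X^1_1,\dots,X^1_N$ into a chain by disjoint Legendrian arcs which run from cusp to cusp. We impose three conditions.
\begin{enumerate}
\item[(a)] Apart from their endpoints, the fronts of the arcs avoid the closed regions bounded by the fronts of $X^1_{0'},X^1_1,\dots,X^1_N$.
\item[(b)] The Maslov potentials given by the shifts of the $B^1_l$ extend over the bands along the arcs.
\item[(c)] The graph formed by $X^1$ and the arcs is disjoint from its $z$-translate by every chord length of $Y$.
\end{enumerate}
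To achieve (b), note that the choice of the cusp at which an arc reaches the next eye fixes the parity of the change in potential. Zigzags in the arc then adjust this change by any even number. Condition (c) holds for $X^1$ because $X$ is embedded, and it holds for the graph after a generic perturbation of the arcs.

Let $\Lambda_1$ be the cusp connected sum along these arcs. It is a standard unknot. Indeed, by (a) the last eye can be shrunk inside the region it bounds, and then retracted along its band. Repeating this removes all the small eyes, and $X^1_{0'}$ is removed in the same way. After a small perturbation, $\Lambda_1$ has finitely many chords.

The connected sum comes with an exact Lagrangian cobordism $T$ from $X^1$ to $\Lambda_1$, obtained by attaching one-handles. It can be placed over an arbitrarily small neighbourhood of the graph \cite{DRamb}. By (c) we may therefore assume that $T\boxtimes Y$ is embedded. The surface $T$ has genus zero, so $\mathcal E^1$ extends over it. The extension has monodromy $a_1$ along $\Lambda_1$, suitably oriented.

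By (b), $m(B^1)$ extends to a simple section over $T$. Theorem \ref{thm:Li} extends $B^1$ to a simple sheaf $\widetilde B$ on the lift of $T$. Let $B^1_+\in\Sh(\Lambda_1)$ be its positive end. Push forward the exterior tensor product of $\widetilde B$ and $G$ under
\[
(x,s,z;x',z')\longmapsto(x,x',s,z+sz'),\qquad s\in\R_{>0}.
\]
This is convolution in each slice. It gives a simple sheaf on the lift of $T\boxtimes Y$, with ends $B^1*G$ and $B^1_+*G$. Twist the microlocalisation of this sheaf by the extension of $\mathcal E^1$ and by $\mathcal E'$. By Proposition \ref{prop:link}, the result extends $m(F)$. A second application of Theorem \ref{thm:Li} gives a sheaf in $\Sh(\Lambda_1\boxtimes Y)$ with microlocalisation
\[
m(B^1_+*G)\otimes\mathcal E^1|_{\Lambda_1}\otimes\mathcal E' .
\]

This has the same form as the conclusion of Proposition \ref{prop:link}, so we can repeat the step for $X^2,\dots,X^n$. We end with an embedded product $\Lambda=\Lambda_1\boxtimes\dots\boxtimes\Lambda_n$ of standard unknots which does not depend on $a\in V$. For each $a\in V$ it carries a sheaf whose microlocalisation is
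\[
\mathcal G=m(B^1_+*\dots*B^n_+)
\]
twisted by the local system with monodromy $a$. Each $B^i_+$ is a simple sheaf on a standard unknot. It is thus obtained from the sheaf of an eye by an isotopy and a shift, and so it is defined over $\Z$. Hence $\mathcal G$ is defined over $\Z$, and $V\subset\V(\Lambda)$ for the corresponding spin structure. \qed

\subsection{Proof of Corollary \ref{cor:pants}}
The symbol vanishes on $V=\{a_1+\dots+a_n=1\}$ by \cite[Lemma 1.3]{Mi}. Let $\Lambda$ be the product given by Theorem \ref{thm:main}. Choose $a\in V$ with $a_1,\dots,a_{n-1}$ algebraically independent over $\Q$. Let $b_1,\dots,b_n$ be the coordinates of $a$ for any other basis and spin structure.

Suppose that $b_1,\dots,b_{n-1}$ were algebraically dependent. Then $V$ would be invariant under the one-parameter subgroup $(t^{w_1},\dots,t^{w_n})$, $w\neq0$, on which the corresponding characters are trivial. This would force $\sum w_ia_i=0$ on all of $V$, which is false. Hence
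\[
d\log b_1\wedge\dots\wedge d\log b_{n-1}\ne0\quad\text{in }\Omega^{n-1}_{\C/\Q}.
\]
So $b_1\ne\pm1$ and $\{b_1,\dots,b_{n-1}\}\neq0$. By Theorem \ref{thm:spun}, no torus with monodromy $a$ is isotopic to a twist spun. This applies to $\Lambda$ and, by Theorem \ref{thm:Li}, to the positive end of any concordance from $\Lambda$. \qed

\section{Fillable products that are not twist spuns}

The following obstruction is analogous to the finiteness condition in Stallings' fibration theorem.

\begin{prop}\label{prop:wedge}
Suppose that $\Lambda\subset\R^{2n+1}$ has an exact Lagrangian filling $L$ which is spin and has vanishing Maslov class. Suppose also that $L\simeq L'\vee S^p\vee S^q$ for some finite complex $L'$ and some $p,q\ge1$. Then $\Lambda$ is not Legendrian isotopic to an $S^k$-twist spun for any $k\ge1$.
\end{prop}

\begin{proof}
Fillings can be carried along Legendrian isotopies, so suppose that $\Lambda$ is a twist spun. Theorem \ref{thm:Li} gives a fully faithful exact functor $\Phi$ from locally constant complexes on $L$ to $\Sh(\Lambda)$, and the microstalk of $\Phi(E)$ is the stalk of $E$. Let $F=\Phi(\C_L)$. By Lemma \ref{lem:slice}, the projection $\rho$ to $S^k$ is defined near the support of $F$. Below, $\dim$ means the total dimension of cohomology.

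A locally constant complex on $S^k$ is determined by its stalk together with an endomorphism of degree $1-k$. For $k=1$ this endomorphism is the monodromy minus the identity. The global sections of the complex are the fibre of the endomorphism. Let $J_N$ be the complex with stalk $\C[t]/(t^N)$, $|t|=1-k$, and with multiplication by $t$ as its endomorphism. Put $F_N=F\otimes\rho^*J_N$. We estimate $\dim\Hom(F,F_N)$ in two ways.

\emph{Upper bound.} Over a ball in $S^k$, the family $\{\Lambda_\theta\}$ is induced by compactly supported contactomorphisms. So $\rho_*\mathcal{H}om(F,F)$ is locally constant by \cite{GKS}. Its stalk $H=\Hom(F_\theta,F_\theta)$ is finite-dimensional. Let $\psi$ be the associated endomorphism. Then $\Hom(F,F_N)$ is the fibre of an endomorphism of $H\otimes\C[t]/(t^N)$, which on cohomology is
\[
\psi\otimes1\pm1\otimes t\quad(k\ge2),\qquad\qquad\psi\otimes1+(1+\psi)\otimes t\quad(k=1).
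\]
For $k=1$ the map $1+\psi$ is invertible. In both cases an element $\sum_jh_j\otimes t^j$ of the kernel is thus determined by $h_{N-1}$. Kernel and cokernel have the same dimension, and hence
\[
\dim\Hom(F,F_N)\le2\dim H\quad\text{for all }N.
\]

\emph{Lower bound.} The sheaf $F_N$ is an iterated extension of shifts of $F$. Since $\Phi$ is fully faithful and exact, $F_N=\Phi(E_N)$ for some $E_N$, and $\Hom(F,F_N)$ computes $H^*(L;E_N)$. Comparing microstalks shows that the stalk of $E_N$ has dimension $N$. So $H^*(L,L';E_N)$ has dimension $2N$. The connecting map $H^*(L';E_N)\to H^{*+1}(L,L';E_N)$ factors through the stalk at the wedge point, and it therefore has rank at most $N$. Its cokernel injects into $H^*(L;E_N)$. Hence
\[
\dim\Hom(F,F_N)\ge N .
\]
The two bounds contradict each other for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Let $W\subset\R^{2n_1+1}$ be the standard sphere, with a single chord of length $1$. For $m\ge2$, let $U_m\subset\R^{2n_2+1}$ consist of $m$ standard spheres placed side by side, each with a single chord of length greater than $1$. Join neighbouring spheres by thin cusp connected sums along horizontal segments. The result $\Lambda^m$ is Legendrian isotopic to the standard sphere. For $n_1=n_2=1$ and $m=2$, the product $W\boxtimes\Lambda^m$ is the example of \cite[Section 5]{DRG} with $r=0$.

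We construct a filling as in \cite[Proposition 5.2]{DRG}. Let $D$ be the standard disc filling of $W$. Enlarging $U_m$ induces a Legendrian isotopy of $W\boxtimes U_m$, after which $D\boxtimes U_m$ is embedded. So $W\boxtimes U_m$ has a filling diffeomorphic to $D\times U_m$. Let $T$ be the handle cobordism from $U_m$ to $\Lambda^m$. The product $W\boxtimes T$ is embedded when the handles are thin. Concatenating, we get an exact filling
\[
L_m=(D\times U_m)\cup(W\times T)
\]
of $W\boxtimes\Lambda^m$. It is spin, since it lies in the boundary of the parallelisable manifold $D\times T$. Its Maslov class vanishes, since $H_1(L_m)$ is generated by $H_1(U_m)$.

For $j<m$, choose disjoint arcs $\gamma_j\subset T$ from the $j$th component of $U_m$ to the last one. Then
\[
(W\times\gamma_j)\cup(D\times\partial\gamma_j)
\]
is an $(n_1+1)$-sphere in $L_m$. It meets the $n_2$-sphere $\{0\}\times(j\text{th component of }U_m)$ transversely in one point. Both spheres have trivial normal bundles, and the pairs for different $j$ are disjoint. So $L_m$ has $m-1$ connected summands $S^{n_1+1}\times S^{n_2}$. Since $L_m$ has non-empty boundary, each summand splits off a wedge $S^{n_1+1}\vee S^{n_2}$ up to homotopy. By Proposition \ref{prop:wedge}, $W\boxtimes\Lambda^m$ is not isotopic to a twist spun.

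Finally, the total mod $2$ Betti number of an exact filling is at most the number of Reeb chords of any chord generic representative of its boundary. This follows from the Seidel isomorphism \cite{Ek,DRlift}. The Betti numbers of $L_m$ are unbounded, so the products $W\boxtimes\Lambda^m$ represent infinitely many Legendrian isotopy classes.
\end{proof}

\end{document}
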